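\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Anticipating Random Periodic Solutions of Planar Saddles\\ and the Range of the Existence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random periodic solutions of semilinear stochastic differential equations with linear and additive noise. The nonlinearity and its derivative are bounded but of arbitrary size, and the derivative is locally H\"older with constants of polynomial growth. When the linear part is a saddle in the plane, we prove that a random periodic solution exists unless the multiplicative noise is a pure rotation. No commutativity or nondegeneracy is assumed. For every rotational noise we construct a smooth, compactly supported nonlinearity with no random periodic solution of any period. It follows that, in our class of nonlinearities, the existence theorem stated by Feng, Wu and Zhao holds exactly when the stable and unstable spaces both have dimension at most one. The proof combines planar topology with an entropy bound on the information that an anticipating solution carries about the future noise.
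\end{abstract}

\section{Introduction}

A periodically forced system subject to noise seldom has a periodic trajectory. What may survive is a solution that repeats itself after one period, once the noise has been shifted by the same amount. This notion was introduced for cocycles by Zhao and Zheng \cite{zz} and for semiflows by Feng, Zhao and Zhou \cite{fzz}. Its relation with periodic measures was established in \cite{fz}.

We consider the equation
\begin{equation}\label{sde}
du=\big(Au+F(t,u)\big)\,dt+\sum_{k=1}^M\big(B_ku+\beta_k(t)\big)\circ dW^k_t,\qquad u\in\R^d,
\end{equation}
on the two-sided Wiener space $(\Omega,\mathcal F,\PP,(\theta_t)_{t\in\R})$, where $F$ and the $\beta_k$ have period $\tau$ in $t$. Let $u(t,s,\omega)$ be its flow, and let $\Phi_t$ be the linear cocycle obtained for $F=0$ and $\beta_k=0$.

\begin{defi}
A \emph{random periodic solution} of period $\tau$ is a measurable map $Y:\R\times\Omega\to\R^d$ such that, almost surely,
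\[
u(t,s,\omega)Y(s,\omega)=Y(t,\omega),\qquad Y(s+\tau,\omega)=Y(s,\theta_\tau\omega)\qquad\text{for all }s\le t.
\]
\end{defi}

Feng, Wu and Zhao \cite{fwz} work under the following assumption.

\medskip\noindent
{\bf Condition (C).} Any two of the matrices $A,A^*,B_k,B_k^*$, $1\le k\le M$, commute.
\medskip

Their main theorem \cite[Theorem 4.9]{fwz} concerns $\beta_k=0$. It asserts that a random periodic solution exists whenever (C) holds, $\Phi$ is hyperbolic, and $F$ is of class $C^3$ with $F$ and $\nabla F$ bounded. Additive terms are included in \cite[Theorem 4.11]{fwz}, and SPDEs are treated in \cite{fwz2}. The interest of the statement is that $F$ need not be small and that $\Phi$ may have both stable and unstable directions, so that the solution in general anticipates the noise. Other existence results rest on contraction, as in \cite{gww,lv}, or require a Lipschitz constant that is small compared with the reciprocal of a random dichotomy constant, as in \cite{bd}. Topology alone cannot replace such assumptions: Ochs and Oseledets \cite{oo} showed that Brouwer's theorem fails for random dynamical systems.

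The proof in \cite{fwz} has a gap. The bounds on Malliavin derivatives in \cite[Lemma 4.7]{fwz} depend on the argument of the fixed point map, whereas the compactness criterion needs uniform bounds. We shall see that the statement is false in general. Our purpose is to find the dimensions in which it is true, and to remove Condition (C) there. We use two conditions.

\medskip\noindent
{\bf Condition (F).} The $\beta_k$ are $C^1$. The functions $F$ and $\nabla F$ are continuous and bounded, and for some $C>0$ and $\alpha\in(0,1]$,
\[
\|\nabla F(t,z)-\nabla F(t,z')\|\le C(1+|z|+|z'|)^C|z-z'|^\alpha .
\]
{\bf Condition (S).} $d=2$, and the Lyapunov exponents of $\Phi$ satisfy $\lambda^+>0>\lambda^-$.
\medskip

For $d=2$, call the noise \emph{rotational} if the span of $B_1,\dots,B_M$ is one-dimensional and contains a matrix with eigenvalues $\pm i$. We prove the following.
\begin{itemize}
\item Under (F) and (S), a random periodic solution exists if the noise is not rotational (Theorem \ref{main}).
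\item For every $A$ and every rotational noise with $\beta_k=0$, existence fails for some $F\in C_c^\infty$ (Theorem \ref{counter}). So the preceding condition on the $B_k$ is necessary and sufficient.
\item Under (C) and (F), the assertion of \cite{fwz} holds for all equations with given stable and unstable dimensions if and only if both dimensions are at most one (Corollary \ref{range}).
\end{itemize}

Condition (F) asks for less smoothness than \cite{fwz}, but it adds a growth bound, and we do not know whether this bound can be dropped. When the stable or unstable space has dimension two or more, we do not decide which individual noises guarantee existence.

The existence proof goes as follows. A stationary measure with thin support reduces the problem to dimension one. Otherwise we work in a region that each fixed initial point leaves at an exponential rate. An anticipating orbit can stay there, but its last $m$ steps carry only $o(m)$ units of information about the future noise. Hence it lies on no continuum of orbits that stay, and the closure of its unstable manifold is independent of the future. If $\Phi$ preserves an orientation of its unstable direction, the first fact shows that a corner of the set of non-escaping orbits is a single point. In the remaining case the second fact allows us to glue orbit segments along Rokhlin towers.

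The information bound is a form of the invariance principle of Ledrappier, Crauel, and Avila and Viana \cite{led,crauel,av}, and its proof uses a partition of Ma\~n\'e's type \cite{mane}. The corner is analogous to the accessible saddles of \cite{ay}. Following paths across rectangles is the usual method for topological horseshoes \cite{ky}. The counterexample is in the spirit of \cite{oo} and of the fixed point free actions of solvable groups found by Lima and Plante \cite{lima,plante}.

\section{Preliminaries and the reduction to random fixed points}

Condition (F) is assumed throughout. Write $\theta=\theta_\tau$, and let $\omega^-,\omega^+$ be the restrictions of $\omega$ to the two half-lines. The letters $C,c$ denote positive constants. If $\Psi_t$ is the affine flow of \eqref{sde} with $F=0$, then
\begin{equation}\label{conj}
u(t,0,\omega)z=\Psi_tv_t,\qquad \dot v_t=\Phi_t^{-1}F(t,\Psi_tv_t),\quad v_0=z .
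\end{equation}
The variable $\Xi=\sup_{0\le t\le\tau}(\|\Phi_t\|+\|\Phi_t^{-1}\|+|\Psi_t0|)$ has all moments. Put $\ell=\exp(C\Xi^2)$ with $C$ large, so that $\E\log\ell<\infty$. By Gronwall's inequality, the diffeomorphism $f=f_\omega=u(\tau,0,\omega)$ satisfies
\begin{equation}\label{ell}
\begin{gathered}
|f(z)-\Phi_\tau z|\le\ell,\qquad \|Df^{\pm1}\|\le\ell,\\
\|Df^{\pm1}(z)-Df^{\pm1}(z')\|\le\ell\,(1+|z|+|z'|)^C|z-z'|^\alpha .
\end{gathered}
\end{equation}
For $n\in\Z$ write $f^n=u(n\tau,0,\omega)$. For a point $q$ put $q_n=f^nq$, and for a random variable such as $\ell$ put $\ell_n=\ell\circ\theta^n$.

A \emph{random fixed point} is a measurable $Y_0$ with $f_\omega Y_0(\omega)=Y_0(\theta\omega)$ a.s. The formula $Y(t,\omega)=u(t,0,\omega)Y_0(\omega)$ identifies random fixed points with random periodic solutions. Reversing time gives an equation of the same form, so each statement below has a time-reversed version.

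A random set $Z$ is \emph{invariant} if $f_\omega Z(\omega)=Z(\theta\omega)$. A probability measure $\nu$ is \emph{forward stationary} if $\E f_*\nu=\nu$, and \emph{backward stationary} if $\E f^{-1}_*\nu=\nu$. Let $\Theta(\omega,p)=(\theta\omega,f_\omega p)$. We use four standard facts.
\begin{enumerate}
\item[(I)] Every nonempty invariant random compact set carries an ergodic $\Theta$-invariant probability measure with marginal $\PP$ \cite[Section 1.6]{arnold}.
\item[(II)] If $\nu$ is forward stationary, then $\nu_\omega=\lim_n(f^n_{\theta^{-n}\omega})_*\nu$ exists a.s., is carried by $\supp\nu$, and satisfies $f_*\nu_\omega=\nu_{\theta\omega}$. If $\nu$ is ergodic, so is $\nu_\omega(dp)\PP(d\omega)$. See \cite[Section 1.7]{arnold} and \cite[Section I.2]{kifer}.
\item[(III)] A \emph{controlled} flow is obtained by replacing $\circ\,dW^k$ with $h_k(t)\,dt$, where $h$ is piecewise continuous. By the Stroock--Varadhan theorem \cite{gp}, the support of the law of $(\Psi_t)_{0\le t\le T}$ is the closure of the controlled paths. By \eqref{conj}, the support of the law of $(u(T,0)z,\Phi_T)$ is then the closure of its controlled values.
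\item[(IV)] A positive function $g$ on an invertible ergodic system is \emph{tempered} if $\log g_n=o(|n|)$ a.s. This holds when $\log(g_1/g)$ is integrable. A tempered $g$ has the positive minorant $\inf_ne^{\eps|n|}g_n$, which changes by a factor of at most $e^\eps$ in one step.
\end{enumerate}

From now until the end of Section \ref{sec4} we also assume (S). Let $E^s(\omega^+)$ and $E^u(\omega^-)$ be the Oseledets lines of $\Phi$. The next two lemmas are proved in the Appendix.

\begin{lem}\label{box}
There are linear functionals $\mathsf x(\omega^+)$ and $\mathsf y(\omega^-)$, with kernels $E^s$ and $E^u$, that have the following properties. Define $a,b$ by $\mathsf x_1\Phi_\tau=a\,\mathsf x$ and $\mathsf y_1\Phi_\tau=b\,\mathsf y$, and put $x_n(q)=\mathsf x_nq_n$ and $y_n(q)=\mathsf y_nq_n$. Almost surely, for every $q$:
\begin{enumerate}
\item[(i)] If $|x_n|\ge1$, then $|x_{n+1}|>1$, $\sgn x_{n+1}=\sgn(a_nx_n)$, and $|q_j|\to\infty$ as $j\to+\infty$.
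\item[(ii)] If $|y_{n+1}|\ge1$, then $|y_n|>1$, $\sgn y_n=\sgn(b_ny_{n+1})$, and $|q_j|\to\infty$ as $j\to-\infty$.
\item[(iii)] $|x_{-n}|<1$ and $|y_n|<1$ for all large $n$.
\end{enumerate}
If the law of $E^s$ or of $E^u$ does not have full support in the projective line, then we can arrange $a,b>0$ by multiplying $\mathsf x,\mathsf y$ by measurable signs.
\end{lem}

We regard $x_n,y_n$ as functions of the initial point $q$. Define
\begin{gather*}
R_n=\{|x_n|\le1,\ |y_n|\le1\},\qquad K=\bigcap_{n\in\Z}R_n,\\
U^\pm=\bigcup_{n\ge0}\{\pm\sgn(a_0\cdots a_{n-1})\,x_n>1\},\qquad
V^\pm=\bigcup_{n\ge0}\{\pm\sgn(b_{-n}\cdots b_{-1})\,y_{-n}>1\}.
\end{gather*}
The disjoint open sets $U^\pm$ are the two basins of forward escape, and $V^\pm$ are those of backward escape. A path \emph{crosses} $R_n$ if it lies in $R_n$ and joins the sides $x_n=\pm1$. By Lemma \ref{box}, such a path has a subpath that crosses $R_{n+1}$. Hence the invariant compact set $K$ is nonempty.

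A stationary sequence cannot tend to infinity, and the basins are open. So for every forward stationary $\nu$,
\begin{equation}\label{noescape}
\supp\nu\cap(U^+\cup U^-)=\emptyset\quad\text{a.s.}
\end{equation}

\begin{lem}\label{thin}
Suppose that the noise is not rotational and that $\nu$ is forward stationary. If $\supp\nu$ has empty interior, or if $E^s$ is not deterministic, then a random fixed point exists. The same holds for backward stationary measures, with $E^u$ in place of $E^s$.
\end{lem}

\section{Invariant measures: hyperbolicity and information about the future}\label{sec3}

In this section $D\subset\R^2$ is a closed set that is null for every forward and every backward stationary measure. We fix an invariant random compact set $J\subset K\cap D$ and a measure $\mu$ on it as in (I). Points of the skew product are written $\zeta=(\omega,p)$. For functions of $\zeta$, the subscript $n$ means composition with $\Theta^n$. By \eqref{ell} and (IV), $1+|p|$ is tempered. The H\"older constants of $Df^{\pm1}$ on the unit disc about $p$ therefore have a tempered bound.

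\begin{lem}\label{trap}
There are an open set $G$ and $\delta>0$ with the following properties. Call $z$ \emph{$n$-trapped} if $z_i\in G$ for at least half of the times $0\le i<n$.
\begin{enumerate}
\item[(i)] $\PP(z\text{ is $n$-trapped})\le Ce^{-cn}$, uniformly in $z\in\R^2$.
\item[(ii)] Almost surely, for large $n$, every $z$ with $\operatorname{dist}(z_i,J(\theta^i\omega))<\delta$ for $0\le i<n$ is $n$-trapped.
\item[(iii)] If $D=\R^2$, then each $z$ belongs to $U^+\cup U^-$ a.s.
\end{enumerate}
\end{lem}

\begin{proof}
Take a closed disc $B$ with $\PP(R_0\subset B)>3/4$, and let $G_N$ be the open $1/N$-neighbourhood of $D\cap B$. We claim that for some $N$,
\[
\sup_z\frac1N\sum_{i=0}^{N-1}\PP(z_i\in G_N)\le\frac14 .
\]
If not, a sequence of these averaged laws has a vague limit $\nu$ with $\nu(D\cap B)\ge1/4$. The Feller property gives $\E f_*\nu\le\nu$. The two sides have the same finite mass, so they are equal. This contradicts the choice of $D$.

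Put $G=G_N$ and $\delta=1/N$. The Azuma--Hoeffding inequality, applied to blocks of length $N$, gives (i), and Birkhoff's theorem gives (ii). A point outside $U^+\cup U^-$ lies in $R_n$ for all large $n$. If $D=\R^2$, it is therefore $n$-trapped for all large $n$. This proves (iii).
\end{proof}

\begin{lem}
The Lyapunov exponents of $Df$ under $\mu$ satisfy $\lambda_1>0>\lambda_2$.
\end{lem}

\begin{proof}
Suppose that $\lambda_1\le0$ and let $\eps>0$. The norms $\sum_{j\ge0}e^{-\eps j}|Df^j(p)v|$ differ from $|v|$ by a tempered factor. In these norms $f$ is $e^{2\eps}$-Lipschitz on a ball about $p$ of tempered radius. For large $n$, every point within $e^{-3\eps n}$ of $p$ thus stays within $\delta$ of the orbit of $p$ up to time $n$, and is $n$-trapped. The expected area of the $n$-trapped points in a large fixed disc is then at least $e^{-6\eps n}$. For small $\eps$ this contradicts Lemma \ref{trap}(i). Time reversal gives $\lambda_2<0$.
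\end{proof}

We recall the Lyapunov charts of Pesin theory (see \cite{bp} and \cite[Section 4.3]{arnold}). Fix $0<2\kappa<\min(\lambda_1,-\lambda_2)$. Split $v=v^u+v^s$ along the Oseledets lines of $Df$, and choose linear coordinates $\xi,\eta$ with
\[
|\xi(v)|=2\sum_{j\ge0}e^{2\kappa j}|Df^{-j}(p)v^u|,\qquad
|\eta(v)|=2\sum_{j\ge0}e^{2\kappa j}|Df^{j}(p)v^s| .
\]
The norm $\|v\|=\max(|\xi|,|\eta|)$ lies between $|v|$ and a tempered multiple of $|v|$. By (IV) there is a radius $r(\zeta)\le1$, with $e^{-\kappa/2}\le r_1/r\le e^{\kappa/2}$, within which $Df^{\pm1}$ differ from their values at $p$ by at most $e^{-\kappa}-e^{-2\kappa}$ in these norms. Vectors at time $n$ are always measured in the chart of $\Theta^n\zeta$. Put
\[
Q_n=\{q:\|q_n-p_n\|\le r_n\}.
\]
For $q,q'\in Q_n$, the coordinates $(\xi_n,\eta_n)$ of $\Delta_n=q_n-q_n'$ satisfy
\begin{equation}\label{cone}
|\eta_{n+1}|\le e^{-\kappa}\|\Delta_n\|,\qquad
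|\xi_n|\ge|\eta_n|\ \Longrightarrow\ |\xi_{n+1}|\ge e^\kappa|\xi_n| .
\end{equation}
In the second case $\xi_{n+1}$ has the sign of $\xi_n$, if the orientation of the $\xi$-axis is transported along the orbit by $Df$. Once $\Delta_n$ enters the cone $|\xi|\ge|\eta|$, it stays there and grows; before that it shrinks. Thus for $q,q'\in Q_s\cap\dots\cap Q_t$ and $s\le i\le t$,
\begin{equation}\label{hyp}
|\eta_t|\le\max\big(|\xi_t|,\,2e^{-\kappa(t-s)}\big),\qquad
\|\Delta_i\|\le\max\big(e^{-\kappa(i-s)}\|\Delta_s\|,\,e^{-\kappa(t-i)}\|\Delta_t\|\big).
\end{equation}

A path \emph{crosses} $Q_n$ if it lies in $Q_n$ and joins the sides $\xi=\pm r_n$. By \eqref{cone}, it then has a subpath that crosses $Q_{n+1}$. For $k\in\Z$ put
\[
\W^u_k=\bigcap_{n\le-k}Q_n,\qquad \W^s_k=\bigcap_{n\ge k}Q_n,\qquad
\W^u=\bigcup_k\W^u_k,\qquad \W^s=\bigcup_k\W^s_k .
\]
By crossing, compactness and \eqref{hyp}, the set $\W^u_k$, seen in the chart at time $-k$, is a $1$-Lipschitz graph over the whole $\xi$-interval. Likewise $\W^s_k$ is a graph over the $\eta$-interval at time $k$.

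The next lemma lets us apply exponential estimates for fixed initial data to anticipating orbits.

\begin{lem}\label{tube}
There are a set $\Lambda$, of $\mu$-measure as close to one as we wish, and random closed sets $T_m(\zeta)\ni p$ such that:
\begin{enumerate}
\item[(a)] On $\Lambda$ we have $T_m\subset Q_{-m}\cap\dots\cap Q_0$. In particular, $T_m$ lies within $2e^{-\kappa m}$ of $\W^u_0$.
\item[(b)] For every $\eps>0$, almost every $\zeta$ and all large $m$, the set $T_m$ contains
\[
N_m^\eps=\{q:|q_i-p_i|\le e^{-\eps m}\text{ for }-m\le i\le0\}.
\]
\item[(c)] If $\mathcal E_m$ are measurable sets with $\PP((T,\omega^+)\in\mathcal E_m)\le Ce^{-cm}$ for every deterministic closed set $T$, then $\mu((T_m,\omega^+)\in\mathcal E_m)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (IV) choose $0<s(\zeta)\le1$, with $s_{\pm1}\ge s/2$, such that $Q_0$ contains the Euclidean disc of radius $s$ about $p$. Let $\Lambda=\{s\ge s_*,\ |p|\le1/s_*\}$ for a small constant $s_*$. For $\zeta\in\Lambda$, let $t\ge1$ be the first return time to $\Lambda$ under $\Theta^{-1}$. Let $g$ be the least integer with
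\[
10\cdot2^{-g}\le s_*\prod_{j=1}^t(2\ell_{-j})^{-1},
\]
and let the label $I(\zeta)$ be the dyadic square of side $2^{-g}$ containing $p$. Off $\Lambda$, put $g=0$ and give $I$ a dummy value. Kac's formula shows that $g$ is integrable. Given $g$, the label takes at most $C4^g$ values. So $I$ has finite entropy.

Let $T_m$ consist of the points $q$ such that, whenever $-m\le i\le0$ and $\Theta^i\zeta\in\Lambda$, the point $q_i$ lies in the closed square concentric with $I_i$ and three times as wide. At such a time, \eqref{ell} gives $|q_{i-j}-p_{i-j}|\le2^{-j}s_*\le s_{i-j}$ back to the preceding visit to $\Lambda$. With \eqref{hyp}, this proves (a). Integrability gives $\max_{-m\le i\le0}g_i=o(m)$, which proves (b).

The set $T_m$ is a function of $\omega^-$ and of $I_{[-m,0]}=(I_{-m},\dots,I_0)$. Since $\omega^-$ and $\omega^+$ are independent, the mutual information of $T_m$ and $\omega^+$ is at most
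\[
d_m=H(I_{[-m,0]}\mid\omega^-)-H(I_{[-m,0]}\mid\omega).
\]
By subadditivity, $N^{-1}H(I_{[0,N)}\mid\omega)$ tends to a limit $h$. Cut $[-m,0]$ into blocks of length $N$, with at most $N$ times left over. By invariance, the block $[-jN,-jN+N)$ contributes at most $H(I_{[0,N)}\mid(\theta^{jN}\omega)^-)$ to the first entropy. As $j\to\infty$, this decreases to $H(I_{[0,N)}\mid\omega)$. Letting $m\to\infty$ and then $N\to\infty$ gives $\limsup m^{-1}H(I_{[-m,0]}\mid\omega^-)\le h$. Hence $d_m=o(m)$.

For any probability measures $P_1,P_2$ and any event $\mathcal E$, relative entropy satisfies
\[
P_1(\mathcal E)\log\frac1{P_2(\mathcal E)}\le H(P_1\,\|\,P_2)+\log2 .
\]
Take for $P_1$ the law of $(T_m,\omega^+)$ and for $P_2$ the product of its marginals. This gives (c).
\end{proof}

In the next two proofs we put $\rho=e^{-\kappa m}$ and $n=\lfloor c_0m\rfloor$, where $c_0>0$ and $c_0\,\E\log\ell<\kappa$. Then
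\begin{equation}\label{small}
\rho\,\ell_0\cdots\ell_{n-1}\to0\quad\text{a.s. as }m\to\infty .
\end{equation}

\begin{prop}\label{nocont}
For $\mu$-almost every $(\omega,p)$, the connected component of $p$ in $J(\omega)$ is $\{p\}$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\mathcal A_m$ be the event that $J\cap N_m^\eps$ contains a continuum of diameter at least $e^{-2\eps m}$. We show that $\mu(\mathcal A_m)\to0$ if $\eps$ is small.

For a nonempty compact set $T$, consider the points of $\rho\Z^2$ within distance $\rho$ of $T$. Let $\mathcal E_m$ be the event that a proportion at least $e^{-3\eps m}$ of them are $n$-trapped. For fixed $T$, its probability is at most $Ce^{3\eps m-cn}$, by Lemma \ref{trap}(i) and Markov's inequality. So for small $\eps$, Lemma \ref{tube}(c) gives $\mu((T_m,\omega^+)\in\mathcal E_m)\to0$.

On $\Lambda$, at most $C/\rho$ lattice points lie within $\rho$ of $T_m$, because $\W^u_0$ has length at most $2$. On $\mathcal A_m$, for large $m$, at least $e^{-2\eps m}/(2\rho)$ of them lie within $\rho$ of $J$, by Lemma \ref{tube}(b). These are $n$-trapped, by \eqref{small} and Lemma \ref{trap}(ii). Hence $\mu(\mathcal A_m\cap\Lambda)\to0$, and $\mu(\Lambda)$ is arbitrarily close to one. In the same way $\mu(\mathcal A_m')\to0$, where $\mathcal A'_m$ is defined using the times $0\le i\le m$.

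\emph{Step 2.} Suppose that $p$ lies in a nondegenerate continuum $\mathcal C\subset J$. For large $m$, the closed neighbourhood
\[
N=\{q:|q_i-p_i|\le e^{-\eps m}\text{ for }0\le i\le m\}
\]
of $p$ does not contain $\mathcal C$. By the boundary bumping theorem, the component of $p$ in $\mathcal C\cap N$ contains a point $q\in\partial N$. Temperedness gives $N\subset Q_0\cap\dots\cap Q_m$ for large $m$. By \eqref{hyp} and temperedness of the norms, one of $|q_0-p_0|$ and $|q_m-p_m|$ is then at least $e^{-2\eps m}$. Thus $\zeta\in\mathcal A_m'\cup\Theta^{-m}\mathcal A_m$ for all large $m$. By Step 1, this has probability zero.
\end{proof}

\begin{prop}\label{indep}
Under $\mu$, the random closed set $\overline{\W^u}$ is independent of $\omega^+$.
\end{prop}

\begin{proof}
Let $\Gamma(T)=\prod_j\sup_T\psi_j$ for finitely many bounded Lipschitz functions $\psi_j\ge0$. Let $h$ be a bounded function of $\omega|_{[0,N\tau]}$ with mean zero. By the monotone class theorem, it suffices to show that $\int\Gamma(\W^u)\,h\,d\mu=0$.

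For fixed $T$, the sum $\sum_{0\le i<n}\Gamma(f^iT)h(\theta^i\omega)$ splits into $N$ martingales with bounded increments. The Azuma--Hoeffding inequality and Lemma \ref{tube}(c) give
\begin{equation}\label{avg}
\frac1n\sum_{i=0}^{n-1}\Gamma(f^iT_m)\,h(\theta^i\omega)\to0\quad\text{in $\mu$-probability.}
\end{equation}
Fix $\eps>0$ and $k\ge0$, and put $k'=\lceil\eps m/\kappa\rceil$. By \eqref{hyp}, $\W^u_{-k'}\subset N_m^\eps$. On $\Lambda$, Lemma \ref{tube}(a),(b) and \eqref{small} therefore give, for large $m$ and uniformly in $k+k'\le i<n$,
\[
\Gamma\big(\W^u_k(\Theta^i\zeta)\big)\le\Gamma(f^iT_m)\le\Gamma\big(\W^u(\Theta^i\zeta)\big)+o(1).
\]
From \eqref{avg} and Birkhoff's theorem we obtain
\[
\Big|\int\Gamma(\W^u)\,h\,d\mu\Big|\le C\eps+C\int\big(\Gamma(\W^u)-\Gamma(\W^u_k)\big)\,d\mu .
\]
Now let $\eps\to0$ and $k\to\infty$.
\end{proof}

\section{Existence of random periodic solutions}\label{sec4}

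We begin with the case in which the linear flow does not exchange the two basins.

\begin{prop}\label{corner}
Suppose that $a,b>0$, and that the support of every forward or backward stationary measure has nonempty interior. Then a random fixed point exists.
\end{prop}

\begin{proof}
\emph{Step 1: the sets $D$ and $J$.} Let $D$ be the complement of the union of the interiors of all these supports. For an ergodic stationary measure, the interior of the support is mapped into itself and has positive measure, so it has full measure. By ergodic decomposition, $D$ is null for every stationary measure. The set
\[
J=\partial U^+\cap\partial V^+\subset K
\]
is compact and invariant. The union defining $D$ can be taken countable, so \eqref{noescape} and its time reversal give $J\subset D$ a.s.

\emph{Step 2: approximate corners.} For $m,n\ge0$ consider the curves $H_m=\{y_{-m}=1\}$ and $L_n=\{x_n=1\}$. By Lemma \ref{box}, all accumulation points of $H_m$ as $m\to\infty$ lie in $\partial V^+$, and those of $L_n$ lie in $\partial U^+$.

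Traverse $H_m$ from $x_{-m}=+\infty$ to $x_{-m}=-\infty$. It starts in $\{x_n>1\}$ and ends in $U^-$. Let $c_{m,n}$ be its first point on $L_n$, and let $c_m$ be its first point outside $U^+$. The open sets $\{x_n>1\}$ increase to $U^+$, so $c_{m,n}\to c_m$ as $n\to\infty$. Also $c_m\in\partial U^+\cap R_0$ and $f_\omega c_m(\omega)=c_{m+1}(\theta\omega)$. The limit points of the sequence $(c_m)$ therefore form a nonempty invariant random compact set $Z\subset J$.

We shall show that $Z$ lies in one connected component of $J$. Proposition \ref{nocont}, applied to an ergodic measure on $Z$, then shows that $Z$ is a single point, which completes the proof.

\emph{Step 3: the corners are ordered.} Fix $n$ and regard $\mathbb D=\{x_n\ge1\}\cup\{\infty\}$ as a closed disc in the sphere. The initial part $\gamma_m$ of $H_m$, from $\infty$ to $c_{m,n}$, is a crosscut of $\mathbb D$. It divides $\mathbb D$ into an upper and a lower part, which contain the ends $y_n\to+\infty$ and $y_n\to-\infty$ of $L_n$.

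The rest of $H_m$ meets $\mathbb D$ in a bounded set. By the Schoenflies theorem, $\infty$ has in each part a connected punctured neighbourhood that misses $H_m$. There $y_{-m}-1$ has a constant sign. Evaluating it on $L_n$ with Lemma \ref{box}(ii), we find that the sign is positive in the upper part and negative in the lower part. If $m'<m$, then $y_{-m}>1$ on $H_{m'}$, so $\gamma_{m'}$ lies in the upper part.

Consequently, for $m_1<\dots<m_k$, the Jordan domains $\Delta_j\subset\mathbb D$ bounded by $\gamma_{m_j}$, $\gamma_{m_{j+1}}$ and an arc of $L_n$ are pairwise disjoint.

\emph{Step 4: a winding number count.} Suppose that $Z$ meets two components of $J$. Then $J$ is a disjoint union of compact sets $J^+,J^-$, both of which meet $Z$. Choose a continuous real function $\chi$ on the sphere, equal to $\pm1$ near $J^\pm$ and to $1$ near $\infty$. Using the spherical distance, put
\[
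\psi=\operatorname{dist}(\cdot,\partial U^+)-\operatorname{dist}(\cdot,\partial V^+),\qquad g=\chi+i\psi .
\]
The set $\{\chi=0\}$ is compact in the plane and misses $J$. On this set, $\psi>0$ at points of $\partial V^+$ and $\psi<0$ at points of $\partial U^+$. Hence there is $\delta'>0$ such that, for all large $m$ and $n$,
\begin{equation}\label{signs}
\psi>0\ \text{ on }H_m\cap\{\chi=0\},\qquad \psi<0\ \text{ on }L_n\cap\{\chi=0\},
\end{equation}
and the zeros of $g$ are at spherical distance more than $\delta'$ from $H_m\cup L_n$.

Given $k$, choose large $m_1<\dots<m_k$, and then a large $n$, with $\chi(c_{m_j,n})=(-1)^j$. Along the two crosscuts in $\partial\Delta_j$, the function $g$ passes between the left and right half-planes and avoids the closed lower imaginary half-axis, by \eqref{signs}. Along the arc of $L_n$ it returns and avoids the closed upper half-axis. Its winding number on $\partial\Delta_j$ is therefore $\pm1$. So $\Delta_j$ contains a zero of $g$, together with the $\delta'$-disc about that zero. This gives $k-1$ disjoint discs of radius $\delta'$ in the sphere, which is impossible for large $k$.
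\end{proof}

In the remaining case the basins may be exchanged at random, and no corner is singled out. Until Theorem \ref{main} we assume that
\begin{equation}\label{full}
\begin{gathered}
\text{the laws of $E^s$ and $E^u$ have full support,}\\
\text{and there is no forward or backward stationary measure.}
\end{gathered}
\end{equation}
Section \ref{sec3} then applies with $D=\R^2$ to every ergodic measure $\mu$ on $K$.

\begin{lem}\label{both}
For $\mu$-almost every $\zeta$, the set $\W^u$ meets both $\{x_0>1\}$ and $\{x_0<-1\}$, and $\W^s$ meets both $\{y_0>1\}$ and $\{y_0<-1\}$.
\end{lem}

\begin{proof}
It suffices to show that $\W^u$ meets both $U^+$ and $U^-$ a.s. Indeed, the first assertion then holds at $\Theta^n\zeta$ for all large $n$, hence almost everywhere. The second follows by time reversal.

\emph{Step 1: controls that wind.} The angle of a controlled linear solution satisfies $\dot\phi=v_0(\phi)+\sum_kh_kv_k(\phi)$, where the $v_k$ are quadratic forms in $(\cos\phi,\sin\phi)$. The forms $v_1,\dots,v_M$ do not all vanish identically, since otherwise $E^s$ would be an eigenline of $A$. So they have at most two common zeros modulo $\pi$.

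If $v_0$ vanished at a common zero, that line would be invariant and would equal $E^s$ or $E^u$. If $v_0$ had opposite signs at two common zeros, one closed arc between them would be forward invariant and would contain $E^u$ a.s. Both cases contradict \eqref{full}. Hence $v_0+C'\sum_kv_k^2$ has no zero for a suitable real $C'$, and the feedback $h_k=C'v_k(\phi)$ makes the angle wind indefinitely. On the other hand, a constant control can fix an angle. The lifted displacements of two initial angles under the same control differ by less than $\pi$. So there are two controls, on some interval $[0,n\tau]$, whose angular displacements differ by more than $6\pi$ for every initial angle.

\emph{Step 2: a closed invariant relation.} For a unit vector $e$, let $U^e=U^\pm$ if $\pm x_0(e)>0$, and let $U^e=\emptyset$ if $x_0(e)=0$. Put
\[
\mathcal R=\{(z,e):\PP(z\in U^{-e})=0\}.
\]
The condition $z\in U^{-e}$ is open in $(z,e)$, so $\mathcal R$ is closed by Fatou's lemma. The basins depend only on $\omega^+$. By independence of increments, each $(z,e)\in\mathcal R$ therefore satisfies $(f^nz,\Phi_{n\tau}e/|\Phi_{n\tau}e|)\in\mathcal R$ a.s. Hence the projection $\Sigma$ of $\mathcal R$ to $\R^2$ is closed, and $f^n\Sigma\subset\Sigma$ a.s. for $n\ge0$. By (III), the same inclusion holds for controlled maps.

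We claim that $\Sigma\ne\R^2$. If $e\ne e'$, then $E^s$ separates $e$ from $e'$ with positive probability, and on that event $U^{-e}\cup U^{-e'}=U^+\cup U^-$. By Lemma \ref{trap}(iii), $\mathcal R$ is thus the graph of a map $\vartheta$ on $\Sigma$. This map is continuous because $\mathcal R$ is closed. If $\Sigma=\R^2$, Brouwer's theorem for $z\mapsto-j\vartheta(z)$ gives unit vectors $e_j$ with $(-je_j,e_j)\in\mathcal R$ for $j\ge1$. Pass to a subsequence with $e_j\to e$. With positive probability $x_0(e)\ne0$, and then $-je_j\in U^{-e_j}$ for all large $j$. This is a contradiction.

\emph{Step 3: sweeping the plane.} By Proposition \ref{indep} and Lemma \ref{trap}(iii), $\W^u$ meets $U^+\cup U^-$ a.s. Thus $\sup\{|z|:z\in\W^u(\Theta^n\zeta)\}\to\infty$, and by invariance of $\mu$ the set $\W^u$ is unbounded a.s. It is path connected. It lies in the strip $|y_0|<1$, because its points do not escape backwards.

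Suppose that $\W^u$ misses one of the basins with positive probability. By ergodicity this happens a.s. By Proposition \ref{indep}, there is then a deterministic, unbounded, path connected set $\W$, contained in a strip, such that
\[
\PP(\W\text{ meets both $U^+$ and $U^-$})=0 .
\]
Let $e$ be an asymptotic direction of $\W$. Then $\W$ meets $U^e$ whenever $x_0(e)\ne0$. So $\W\times\{e\}\subset\mathcal R$, and $\W\subset\Sigma$.

Join the two controls of Step 1 by a segment, and let $g_s$, $0\le s\le1$, be the corresponding controlled maps at time $n\tau$. They are at a uniformly bounded distance from their linear parts. For $r$ large and any $r'>r$, take a path $\gamma$ in $\W\cap\{r\le|z|\le r'\}$ that joins the two boundary circles. Since $\gamma$ lies in the strip, its angle is almost constant. The lifted angles of $g_0\circ\gamma$ and $g_1\circ\gamma$ then lie in intervals more than $2\pi$ apart. Apply the Poincar\'e--Miranda theorem to $(s,t)\mapsto g_s(\gamma(t))$ in lifted polar coordinates. It shows that $\Sigma\supset\{Cr\le|z|\le r'/C\}$, with $C$ independent of $r'$.

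So $\Sigma$ contains every point far from the origin. Each point escapes backwards a.s., by the time reversal of Lemma \ref{trap}(iii). Forward invariance now gives $\Sigma=\R^2$, contrary to Step 2.
\end{proof}

\begin{lem}\label{entry}
For $\mu$-almost every $\zeta$ and all sufficiently large $N$:
\begin{enumerate}
\item[(a)] Every path crossing $R_0$ has a subpath crossing $Q_N$.
\item[(b)] Every path crossing $Q_{-N}$ meets both $\{x_0>1\}$ and $\{x_0<-1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(b) By Lemma \ref{both}, some $\W^u_k$ meets both open sets. A path crossing $Q_{-N}$ has a subpath that lies in $Q_{-N}\cap\dots\cap Q_{-k}$ and crosses $Q_{-k}$. By \eqref{hyp}, at time $-k$ this subpath passes within $2e^{-\kappa(N-k)}$ of every point of $\W^u_k$. This proves (b).

(a) By Lemma \ref{both}, some $\W^s_k$ contains an arc $\sigma$ whose endpoints $s^\pm$ satisfy $\pm y_0(s^\pm)>1$. After increasing $k$, the arc lies in the interior of $Q_k$. Its points do not escape forwards, so $|x_0|<1$ on $\sigma$. Thicken $\sigma$ by $\pm\rho$ in the $\xi$-direction of the chart at time $k$. For small $\rho$, this gives a topological rectangle $S\subset Q_k\cap\{|x_0|<1\}$ whose two short sides miss $R_0$.

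Let $\gamma$ cross $R_0$. We claim that a subpath of $\gamma$ in $S$ joins the two long sides. Close $\gamma$ to a loop using the lines $x_0=\pm1$ and a segment far above $S$. This loop has winding number $\pm1$ about $s^+$ and $0$ about $s^-$. Only finitely many excursions of $\gamma$ into the interior of $S$ meet $\sigma$. If each of them began and ended on the same long side, we could replace it by a path in that side. The winding numbers would not change, since $S\setminus\{s^+,s^-\}$ is simply connected. But the new loop would miss the arc $\sigma$ joining $s^+$ to $s^-$, which is impossible.

At time $k$, the endpoints of this subpath are displaced from points of $\W^s_k$ by $+\rho$ and $-\rho$ in the $\xi$-direction. Choose $j$ with $e^{\kappa j}\rho>2$. By \eqref{cone}, the endpoints leave the boxes $Q_i$ within $j$ steps, through opposite $\xi$-sides. Cutting the path at these sides at each step leaves a subpath that crosses $Q_{k+j}$. So (a) holds for $N\ge k+j$.
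\end{proof}

\begin{prop}\label{glue}
Under \eqref{full}, a random fixed point exists.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $Z\subset K$ be a nonempty invariant random compact set, and let $\eps>0$. We construct another such set $Z'$ which, with probability at least $1-4\eps$, lies in the $\eps$-disc about a point of $Z$.

Take an ergodic measure $\mu$ on $Z$. For each $N$, the conclusions of Lemma \ref{entry} define a coanalytic, hence $\mu$-measurable, set. So they hold for one value of $N$ on a Borel set $\mathcal G\subset\{p\in Z(\omega)\}$ with $\mu(\mathcal G)>1-\eps$. Let $n$ be large. The projection of $\mathcal G\cap\Theta^{-n}\mathcal G$ to $\Omega$ has probability greater than $1-2\eps$. By measurable selection, there is a map $\hat p$ on a set $\Omega'$ of the same probability with $(\omega,\hat p(\omega))\in\mathcal G\cap\Theta^{-n}\mathcal G$. For $\omega\in\Omega'$ put
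\[
C(\omega)=\bigcap_{i=N}^{n-N}Q_i(\omega,\hat p(\omega)).
\]
Every path crossing $R_0$ has a subpath in $C(\omega)$ that crosses $R_n$. To see this, apply Lemma \ref{entry}(a), follow the boxes up to time $n-N$, and apply Lemma \ref{entry}(b) at time $n$. The bound $|y_n|\le1$ holds by Lemma \ref{box}(ii).

Take a Rokhlin tower for $\theta$ of height $n$ and measure greater than $1-\eps$. One of its levels meets $\Omega'$ in a set $\mathcal B$ of probability greater than $(1-3\eps)/n$. The sets $\theta^i\mathcal B$, $0\le i<n$, are disjoint. Define
\[
Z'(\omega)=\{q\in K(\omega):\ q_t\in C(\theta^t\omega)\text{ whenever }\theta^t\omega\in\mathcal B\}.
\]
This is an invariant random compact set. Any finite number of its constraints can be met by taking successive subpaths of a path that crosses $R_{-m}$, with $m$ large. Hence $Z'$ is nonempty.

Choose $N'$ with $e^{-\kappa N'}<\eps$. For $\omega\in\mathcal B$ and $N+N'\le i\le n-N-N'$, inequality \eqref{hyp} places $Z'(\theta^i\omega)$ within $\eps$ of $f^i\hat p(\omega)\in Z(\theta^i\omega)$. For large $n$, these levels have total probability at least $1-4\eps$.

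\emph{Step 2.} Start from $Z^1=K$ and apply Step 1 repeatedly with $\eps=2^{-j}$. By the Borel--Cantelli lemma, a.s. for all large $j$, the set $Z^{j+1}$ lies within $2^{-j}$ of a point of $Z^j$. So $Z^j$ converges to a single point $Y_0$ in the Hausdorff metric. Invariance passes to the limit.
\end{proof}

\begin{thm}\label{main}
Assume Conditions {\rm(F)} and {\rm(S)}, and suppose that the noise is not rotational. Then \eqref{sde} has a random periodic solution $Y$ of period $\tau$, and $\log(1+|Y(t)|)=o(|t|)$ a.s.
\end{thm}

\begin{proof}
Suppose first that the laws of $E^s$ and $E^u$ both have full support. If there is a stationary measure, apply Lemma \ref{thin}. If there is none, apply Proposition \ref{glue}.

Otherwise we may take $a,b>0$, by Lemma \ref{box}. If some stationary measure has a support with empty interior, apply Lemma \ref{thin}. If none has, apply Proposition \ref{corner}. The growth bound follows from (IV), \eqref{conj} and \eqref{ell}.
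\end{proof}

As in \cite{fz,fwz}, the random measures $\delta_{Y(s,\theta_{-s}\omega)}$ then define a periodic measure of the skew product.

\section{Counterexamples and applications}

We first show that rotational noise must be excluded.

\begin{thm}\label{counter}
Let $d=2$ and $\beta_k=0$, let $A$ be arbitrary, and suppose that the noise is rotational. There is a time-independent $F\in C_c^\infty(\R^2,\R^2)$ such that \eqref{sde} has no random periodic solution of any period.
\end{thm}

\begin{proof}
After a linear change of variables, $\R^2=\mathbb C$ and the noise term is $i\sigma u\circ dw$, where $\sigma\ne0$ and $w$ is a Brownian motion. We construct the total drift $X(z)=Az+F(z)$.

On the open unit disc put $h=(1-|z|^2)^{-1}$ and $\Gamma(z)=e^hz$. This is a diffeomorphism onto $\mathbb C$ that commutes with rotations. Let $X$ be the pull-back of the constant field $1$:
\[
X(z)=e^{-h}\Big(1-\frac{2h^2\operatorname{Re}z}{1+2h^2|z|^2}\,z\Big).
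\]
It vanishes to infinite order on the unit circle. In polar coordinates write $Az=r\varrho(\phi)\partial_r+v_0(\phi)\partial_\phi$. Take a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and for $r\ge1$ put
\[
X=\chi(r-2)\,r\varrho(\phi)\,\partial_r+\chi(r-1)\,v_0(\phi)\,\partial_\phi .
\]
Then $F$ is smooth and vanishes for $r\ge3$. The flow preserves the open unit disc, each circle of radius $r\in[1,2]$, and the region $r>2$. Suppose that $Y_0$ is a random fixed point for some period $\tau$. By ergodicity, it lies a.s. in one of these sets.

In the disc, $\Gamma(u)$ solves $dz=dt+i\sigma z\circ dw$. So for $t=n\tau$,
\[
\int_0^te^{-i\sigma w_s}\,ds=e^{-i\sigma w_t}\,\Gamma(Y_0\circ\theta^n)-\Gamma(Y_0),
\]
and the right-hand side is tight in $n$. By It\^o's formula, $N_t=\int_0^te^{-i\sigma w_s}dw_s$ is then tight along $t=n\tau$. But $\E|N_t|^2=t$ and $\E|N_t|^4\le Ct^2$, so this contradicts the Paley--Zygmund inequality.

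In each of the other sets the angle solves $d\phi=c'v_0(\phi)\,dt+\sigma\,dw$ for a constant $c'$. The time-$\tau$ chain of this nondegenerate diffusion on the circle has a unique stationary law $\nu$. As in (II), the measure $\nu_\omega(d\phi)\PP(d\omega)$ is ergodic. The flow commutes with $\phi\mapsto\phi+\pi$, so $\nu$ and $\nu_\omega$ are invariant under this map. The random half-circle $[\arg Y_0,\arg Y_0+\pi)$ is then an invariant set of measure $1/2$, which contradicts ergodicity.
\end{proof}

Take $A=-I$, $M=1$, and let $B_1$ be the rotation by $\pi/2$. Then all the hypotheses of \cite[Theorem 4.9]{fwz} hold, but its conclusion fails. We can now give the exact range of that statement.

\begin{cor}\label{range}
Let $d=d^++d^-\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] Equation \eqref{sde} has a random periodic solution of period $\tau$ whenever Conditions {\rm(C)} and {\rm(F)} hold and $A+A^*$ has $d^+$ positive and $d^-$ negative eigenvalues.
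\item[(ii)] $d^+\le1$ and $d^-\le1$.
\end{enumerate}
When {\rm(ii)} fails, there is a counterexample with $M=1$, $\beta_1=0$, and a smooth time-independent $F$ that is bounded together with all its derivatives.
\end{cor}

\begin{proof}
Under (C) we have $\Phi_t^*\Phi_t=\exp\big((A+A^*)t+\sum_k(B_k+B_k^*)W^k_t\big)$. So the Lyapunov exponents are the eigenvalues of $(A+A^*)/2$.

If $d^+=d^-=1$, the $B_k$ are diagonal in the eigenbasis of $A+A^*$. The noise is then not rotational, and Theorem \ref{main} applies. If $d=1$, the construction in Lemma \ref{box}, with a single coordinate, gives a nonempty invariant compact set $K$. Since $f$ is increasing, $\max K$ is a random fixed point.

If $d^+\ge2$ or $d^-\ge2$, take $A$ diagonal with entries $\pm1$, the first two being equal. Let $B_1$ be the rotation by $\pi/2$ on the first two coordinates and zero on the others. Use the function $F$ of Theorem \ref{counter} in the first two coordinates. A random periodic solution would project to one of the planar equation, and there is none.
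\end{proof}

\begin{exmp}
Consider the oscillator with parametric noise
\[
\ddot q=(\lambda+\sigma\dot W)\,q+g(t,q,\dot q),\qquad \lambda\in\R,\ \sigma\ne0,
\]
where $F=(0,g)$ is $\tau$-periodic and satisfies (F). Here $B_1$ is nilpotent and does not commute with $A$. By (III), the closed group generated by the support of the law of $\Phi_\tau$ contains $e^{tA}e^{sB_1}e^{-tA}$ for $0\le t\le\tau$ and $s\in\R$, so it is $SL(2,\R)$. Furstenberg's theorem \cite{fur} gives $\lambda^+=-\lambda^->0$. By Theorem \ref{main}, there is a random periodic solution for every $\lambda$ and every such $g$.
\end{exmp}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{box}]
Start with measurable unit functionals $\hat{\mathsf x}(\omega^+)$ and $\hat{\mathsf y}(\omega^-)$ that have the required kernels. Denote their multipliers by $\hat a,\hat b$ and the associated coordinates by $\hat x_n,\hat y_n$. The multipliers describe $\Phi$ on $\R^2/E^s$ and $\R^2/E^u$, so $\E\log|\hat a|=\lambda^+$ and $\E\log|\hat b|=\lambda^-$. The series
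\[
P=\sum_{j\ge0}\frac{2\ell_j}{|\hat a_0\cdots\hat a_j|},\qquad
P'=\sum_{j\ge1}2\ell_{-j}\,|\hat b_{-j+1}\cdots\hat b_{-1}|
\]
therefore converge a.s. By \eqref{ell}, $|\hat x_{n+1}-\hat a_n\hat x_n|\le\ell_n$ and $|\hat y_{n+1}-\hat b_n\hat y_n|\le\ell_n$. Hence
\[
|\hat x_{n+1}|-P_{n+1}\ge|\hat a_n|\big(|\hat x_n|-P_n\big)+1,\qquad
|\hat y_{n+1}|-P'_{n+1}\le|\hat b_n|\big(|\hat y_n|-P'_n\big)-1 .
\]
Iterating these inequalities gives (i)--(iii) for $\mathsf x=\hat{\mathsf x}/P$ and $\mathsf y=\hat{\mathsf y}/P'$. The assertions about signs hold because $|\hat a_n|P_n>\ell_n$ and $P'_{n+1}>\ell_n$.

Suppose that a line $\R e$ is outside the support of the law of $E^s$. Choose the sign of $\mathsf x$ so that $\mathsf xe>0$. Almost surely, $\Phi_tE^s(\omega)=E^s(\theta_t\omega)$ lies in the support for rational $t$, and hence for all $t$. So $\mathsf x\Phi_t^{-1}e$ never vanishes, which gives $a>0$. Choose the sign of $\mathsf y$ so that $(\mathsf x,\mathsf y)$ is positively oriented. Then $b>0$, since $\det\Phi_\tau>0$. The case of $E^u$ is symmetric.
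\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
Let $S_t$ be the support of $\E\,u(t,0)_*\nu$ for $t\ge0$. Then $S_{t+\tau}=S_t$, and $u(t,s)S_s\subset S_t$ a.s. for $s\le t$. In particular, if $S_0$ has empty interior, so does every $S_t$. For $t>0$, fact (III) shows that $S_t$ is the closure of the union of the controlled images of $S_0$. Adding a short pulse at the end of a control and using \eqref{conj}, we see that $S_t$ is invariant under the flow of each frozen field $\sum_kc_k(B_kz+\beta_k(t))$.

\emph{Step 1: parallel lines.} Suppose that each $S_t$ lies in a line, and that these lines are parallel. Almost surely, the difference of two distinct solutions starting in $S_0$ has this direction at rational times, hence at all times. It never vanishes, so $f$ is increasing on $S_0$. The least median of $\nu_\omega$ is then a random fixed point.

\emph{Step 2: unbounded supports.} Suppose that some $S_t$ is unbounded. Then so is $S_0$. By \eqref{noescape}, $S_0\subset\{|x_0|<1\}$ a.s., so an asymptotic direction of $S_0$ spans $E^s$ a.s. Thus $E^s$ is deterministic, and by (III) it is invariant under $A$ and the $B_k$. Choose fixed coordinates $(z^1,z^2)$ in which $E^s$ is the vertical axis. Then $z^1$ is bounded on $S_0$. It is bounded on every $S_t$ as well, because the flow is at a bounded distance from its linear part. By the hypothesis of the lemma, every $S_t$ now has empty interior.

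\emph{Step 3: all $B_k$ vanish.} If the $\beta_k$ vanish too, apply Brouwer's theorem to the bounded map $z\mapsto(I-e^{A\tau})^{-1}(f(z)-e^{A\tau}z)$. Otherwise shift the time origin so that some $\beta_k(0)\ne0$. Then $S_0$ is a union of parallel lines. By Step 2, these lines are vertical and are the components of $S_0$. The proper map $f$ sends each of them onto another. Since $f-e^{A\tau}$ is bounded, $f$ preserves their left-to-right order and the orientation of each. The least median of the $z^1$-marginal of $\nu_\omega$ therefore defines an invariant random line $L$. The nested compact sets $L\cap\{|y_{-n}|\le1\}$ have a nonempty invariant intersection. Its highest point is a random fixed point.

\emph{Step 4: some $B_k$ is nonzero.} The span of the $B_k$ contains a matrix $B\ne0$ with no nonzero purely imaginary eigenvalue. In dimension one this is the assumption that the noise is not rotational. In higher dimension the span contains a nonzero triangular matrix. Let $G_t(z)=Bz+\beta(t)$ be a corresponding frozen field, and let $N_t$ be its zero set. This set is empty or a translate of $\ker B$. Every nonconstant complete orbit of $G_t$ is unbounded.

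If $S_t\subset N_t$ for all $t$, Step 1 applies. Otherwise some $S_{t_0}$ contains an unbounded orbit, and we are in the situation of Step 2. The horizontal component of the $k$-th noise field has the form $e_kz^1+\beta_k^1(t)$. It vanishes on $S_t$, since $z^1$ is bounded there. If some $e_k\ne0$, Step 1 applies again. So we may assume that all noise fields are vertical. Then $S_{t_0}$ contains a vertical half-line, which we may take to point upwards.

Fix $t>t_0$. The image of this half-line is a.s. a regular $C^1$ curve in $S_t$. At points outside $N_t$ its tangent is vertical, for otherwise the flow of $G_t$ would sweep out an open subset of $S_t$. On subarcs in $N_t$ its tangent is $\ker B$. By continuity the tangent line is constant. It is vertical, because the curve is unbounded and $z^1$ is bounded on it. This holds a.s. for all rational $t$, and hence for all $t$.

All points of the half-line therefore share one horizontal coordinate $\xi(t)$, and at each time they fill an upward half-line. Consequently
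\[
\dot\xi=A_{11}\xi+\bar F(t,\xi),\qquad \bar F(t,\xi)=\limsup_{z^2\to+\infty}F^1(t,\xi,z^2).
\]
The function $\bar F$ is periodic in $t$ and Lipschitz in $\xi$. So $\xi$ is deterministic, and the bounded sequence $\xi(t+n\tau)$ is monotone and converges to some $\bar\xi(t)$.

Start a solution on the half-line. Its laws at the times $n\tau$ are tight, by \eqref{noescape} and Lemma \ref{box}(iii). A limit of their Ces\`aro averages is a forward stationary measure whose support at time $t$ lies in the line $z^1=\bar\xi(t)$. Step 1 applies to this measure.
\end{proof}

\end{document}
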